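\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\I{\mathrm{i}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\title{Completeness of the Bargmann constraints\\ for the DSI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Ma used Bargmann constraints to obtain Liouville integrable systems whose orbits give special solutions of the Davey--Stewartson~I equation. We allow any number of components, with signs, in these systems and prove a converse. Every smooth solution on a characteristic box, in particular on $\R^3$, is a limit of solutions given by such orbits, with all derivatives on compact sets. No periodicity, decay, analyticity, smallness or boundary condition is assumed. When all signs are positive, generic orbits lie on Liouville tori. We show that the amplitudes of the resulting quasi-periodic solutions approximate every continuous function of $(x,y,t)$ uniformly on compact sets. For smooth functions this holds in the spatial H\"older norms of exponent below $1/2$, and it fails above $1/2$.
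\end{abstract}

\section{Introduction}

The Davey--Stewartson I (DSI) equation couples the amplitude $u$ of a packet of water waves to a mean flow $(v_1,v_2)$ \cite{DS}. Its solutions have been constructed by inverse scattering \cite{FS}, by Darboux transformations and Gram determinants \cite{MS,GN,Z}, and by theta functions \cite{Mal,Kalla}.

Nonlinearization of Lax pairs \cite{Cao,MaS} produces solutions of a soliton equation from commuting finite dimensional Hamiltonian flows. Zhou and Ma \cite{ZM} applied it to DSI with Bargmann constraints and a $3\times3$ Lax matrix. They proved that their systems are Liouville integrable and that every orbit solves DSI. Neumann constraints are treated in \cite{ZMZ}, and Lax matrices of any size in \cite{AHP,MZ}. As noted in \cite{ZMZ}, the method reaches only part of the solutions. Indeed, all solutions in \cite{ZM,ZMZ} and all their $C^1$ limits satisfy $v_1v_2=|u_x|^2$.

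Whether finite dimensional reductions approximate all solutions is a basic question about an integrable equation. For periodic solutions there are approximation theorems for KdV \cite{MO}, the focusing nonlinear Schr\"odinger equation \cite{Gr} and KPII \cite{Kr}. They rest on periodic spectral theory. Density at the level of jets of initial data is studied in \cite{QS} for some 1+1 dimensional systems. For linear equations with constant coefficients, Malgrange's theorem approximates every solution on a convex set by exponential solutions \cite[\S7.3]{Ho}. We know of no earlier theorem of this last kind for DSI.

Here we extend the systems of \cite{ZM} to $n$ components with signs and determine what they can approximate. Their integrability (Theorem 1) follows by known arguments. The main result is Theorem 2: their solutions are dense, in the $C^\infty$ topology on compact sets, in \emph{all} smooth solutions of DSI on a characteristic box. This is false if $n$ is bounded. The approximants in Theorem 2 may have singularities outside the given compact set. Theorem 3 concerns the globally smooth quasi-periodic solutions carried by Liouville tori. Their amplitudes approximate any continuous function uniformly on compact sets, and the critical H\"older exponent for this phenomenon is $1/2$.

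\section{Nonlinearization}

We take the DSI equation in the form used in \cite{ZM}:
\begin{equation}\label{DS0}
\begin{gathered}
-\I u_t=u_{xx}+u_{yy}+2|u|^2u+2(v_1+v_2)u,\\
v_{1,x}-v_{1,y}=v_{2,x}+v_{2,y}=-(|u|^2)_x,
\end{gathered}
\end{equation}
with $v_1,v_2$ real. Put $\xi=x+y$, $\eta=x-y$, $\tau=2t$, $q=u/2$ and $V_j=v_j+|u|^2/2$. Then \eqref{DS0} becomes
\begin{equation}\label{DS}
\begin{gathered}
\I q_\tau+q_{\xi\xi}+q_{\eta\eta}+(V_1+V_2)q=0,\\
V_{1,\eta}=-2(|q|^2)_\xi,\qquad V_{2,\xi}=-2(|q|^2)_\eta .
\end{gathered}
\end{equation}
We write $p=(\xi,\eta,\tau)$. A \emph{box} is a product of three intervals in these coordinates.

The standard Lax pair is $\cL F=0$, where $F=(f,g)^T$ and $\cL F$ has the components
\begin{equation}\label{Lax}
\begin{aligned}
e_1&=f_\eta+qg,& e_3&=\I f_\tau+f_{\xi\xi}+V_1f+qg_\eta-q_\eta g,\\
e_2&=g_\xi+\bar qf,& e_4&=-\I g_\tau+g_{\eta\eta}+V_2g+\bar qf_\xi-\bar q_\xi f .
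\end{aligned}
\end{equation}
Its solutions are called \emph{eigenfunctions}, and \emph{free} eigenfunctions if $q=V_1=V_2=0$. The \emph{mirror} substitution
\[
(\xi,\eta,\tau,q,V_1,V_2,f,g)\mapsto(\eta,\xi,-\tau,\bar q,V_2,V_1,g,f)
\]
preserves \eqref{DS} and exchanges $e_1$ with $e_2$ and $e_3$ with $e_4$. For arbitrary $q,V_j,F$, expansion gives
\begin{multline}\label{syz}
e_{3,\eta}-qe_4-(\I\partial_\tau+\partial_\xi^2+V_1)e_1+(q\partial_\xi+2q_\xi)e_2\\
=\big(V_{1,\eta}+2(|q|^2)_\xi\big)f-\big(\I q_\tau+q_{\xi\xi}+q_{\eta\eta}+(V_1+V_2)q\big)g .
\end{multline}

Fix $n\ge3$, $N\ge1$, real numbers $\gamma,\lambda_1,\dots,\lambda_N$, and real numbers $c_1=1$, $c_2=-1$, $c_3,\dots,c_n\ne\pm1$. Fix also signs $\epsilon_1,\dots,\epsilon_N$ and $\Sigma=\diag(\sigma_1,\dots,\sigma_n)$, with $\sigma_1=\sigma_2=1$. The phase space $\R^{2nN}$ consists of vectors $\phi_1,\dots,\phi_N\in\C^n$. Hamilton's equations are $\I\dot\phi_\alpha=\epsilon_\alpha\Sigma\,\partial H/\partial\bar\phi_\alpha$. Let
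\begin{equation}\label{L}
L(\lambda)=\diag(c_1,\dots,c_n)+\sum_{\alpha=1}^N\frac{\epsilon_\alpha\phi_\alpha\phi_\alpha^*\Sigma}{\lambda-\lambda_\alpha}.
\end{equation}
If $c_j$ is not repeated, in particular for $j=1,2$, then near $\lambda=\infty$ the matrix $L$ has a simple eigenvalue and a spectral projection
\[
\nu_j=c_j+\sum_{r\ge0}h_{jr}\lambda^{-r-1},\qquad P_j=E_j+\sum_{r\ge1}P_j^{(r)}\lambda^{-r}.
\]
Here $E_j$ is the $j$th diagonal matrix unit. The coefficients are polynomials in $\phi,\bar\phi$ and depend continuously on the parameters. Since $L(\bar\lambda)^*=\Sigma L(\lambda)\Sigma$, the $h_{jr}$ are real and $P_j$ has the same symmetry as $L$. A subscript $+$ denotes the polynomial part in $\lambda$.

\begin{lemma}\label{flow}
The flow of $-h_{jr}$ is $\dot\phi_\alpha=W(\lambda_\alpha)\phi_\alpha$ with $W=\I(\lambda^rP_j)_+$, and it implies $\dot L=[W,L]$. The $h_{jr}$ are in involution. Along a joint orbit the linear systems $\dot Z=W(\lambda)Z$ are compatible for every $\lambda$.
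\end{lemma}

\begin{proof}
From $\delta\nu_j=\tr(P_j\delta L)$ we get $\partial\nu_j/\partial\bar\phi_\alpha=\epsilon_\alpha\Sigma P_j\phi_\alpha/(\lambda-\lambda_\alpha)$. The coefficient of $\lambda^{-r-1}$ gives the flow. The rational function $\dot L-[W,L]$ then has no poles. It vanishes at infinity because $[\lambda^rP_j,L]=0$, so it is zero. Thus each flow preserves the eigenvalues of $L$, which proves involution.

Let $X,Y$ be two of the series $\I\lambda^rP_j$, with flows $\partial_X,\partial_Y$. Then $\partial_XY=[X_+,Y]$ and $[X,Y]=0$. Taking polynomial parts gives $\partial_XY_+-\partial_YX_+=[X_+,Y_+]$.
\end{proof}

The \emph{Bargmann system} consists of the three Hamiltonians
\[
H^\xi=-h_{11},\qquad H^\eta=-h_{21},\qquad H^\tau=h_{12}-h_{22}-\gamma(h_{10}-h_{20}).
\]
Their matrices form $W=W^\xi d\xi+W^\eta d\eta+W^\tau d\tau$, where
\begin{equation}\label{W}
\begin{gathered}
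W^\xi=\I(\lambda P_1)_+,\qquad W^\eta=\I(\lambda P_2)_+,\\
W^\tau=-\I\big(\lambda^2(P_1-P_2)\big)_++\I\gamma(E_1-E_2).
\end{gathered}
\end{equation}
Let $A=\sum\epsilon_\alpha\phi_\alpha\phi_\alpha^*\Sigma$. Put $U_{jk}=\I A_{jk}/(c_j-c_k)$ if $j\ne k$ and $\min(j,k)\le2$, and $U_{jk}=0$ otherwise. The Bargmann constraints are
\begin{equation}\label{con}
q=U_{12},\qquad V_j=2(U^2)_{jj}+\gamma .
\end{equation}
In the original variables, $u=\I A_{12}$ and $v_j=\gamma+2\sum_{k\ge3}\sigma_k|A_{jk}|^2/(c_j-c_k)^2$.

\begin{remark}
The system of \cite{ZM} is the case $n=3$, $c_3=\gamma=0$ with positive signs. Its Hamiltonians are $H^x=H^\xi+H^\eta$, $H^y=H^\xi-H^\eta$ and $H^t=2H^\tau$.
\end{remark}

\begin{lemma}\label{sol}
On every joint orbit, \eqref{con} solves the DSI equation.
\end{lemma}

\begin{proof}
The relations $[L,P_j]=0$ and $P_j^2=P_j$ give $P_j^{(1)}=\I[U,E_j]$ for $j=1,2$. Hence $W^\xi=\I\lambda E_1+[E_1,U]$. Let $B=P_1^{(2)}$. From $P_{1,\xi}=[W^\xi,P_1]$ and $P_1^2=P_1$ we find, for $j,k\ne1$,
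\[
B_{1k}=-U_{1k,\xi},\quad B_{k1}=-U_{k1,\xi},\quad B_{11}=-(U^2)_{11},\quad B_{jk}=U_{j1}U_{1k}.
\]
Let $dZ=WZ$, and let $f,g$ be the first two components of $Z$. Then $g_\xi=-\bar qf$, and the first two components of $(\lambda^2P_1)_+Z$ are
\[
-f_{\xi\xi}-2(U^2)_{11}f,\qquad \bar qf_\xi-\bar q_\xi f .
\]
Together with the corresponding formulas for $P_2$, this shows that $\cL(f,g)^T=0$. The value of $(f,g)$ at any one point is arbitrary. So \eqref{syz} and its mirror image give \eqref{DS}.
\end{proof}

\section{Integrability}

Call the system \emph{nondegenerate} if the $c_j$ are distinct and the $\lambda_\alpha$ are distinct. Call it \emph{definite} if all signs are positive. The next lemma uses the argument of \cite{ZM}; see also \cite{AHP,MZ}.

\begin{lemma}\label{ind}
For a nondegenerate system, the $nN$ integrals $h_{jr}$ with $1\le j\le n$, $0\le r<N$ are functionally independent on a dense open set.
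\end{lemma}

\begin{proof}
We have $\partial h_{jr}/\partial\bar\phi_{k\alpha}=\delta_{jk}\sigma_j\epsilon_\alpha\lambda_\alpha^r\phi_{j\alpha}+O(|\phi|^3)$. The determinant of this matrix is a polynomial. Its lowest term is $\pm\prod\phi_{j\alpha}$ times the $n$th power of a Vandermonde determinant, so it is not identically zero.
\end{proof}

A \emph{Bargmann solution} is a solution \eqref{con} given by an orbit of a nondegenerate system. It is a \emph{torus solution} if the system is also definite and the orbit lies on a regular level set of these $nN$ integrals. Both classes are invariant under translation of $p$.

\begin{theorem}\label{T1}
Every nondegenerate Bargmann system is Liouville integrable, in the sense that it has $nN$ independent integrals in involution. Torus solutions are real analytic, bounded and quasi-periodic on $\R^3$.

A solution given on a compact box by any Bargmann system, degenerate or not, is a $C^\infty$ limit there of Bargmann solutions. If the system is definite, it is a $C^\infty$ limit of torus solutions.
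\end{theorem}

\begin{proof}
Lemmas \ref{flow} and \ref{ind} give integrability. In the definite case $\sum_jh_{j0}=\sum_\alpha|\phi_\alpha|^2$. The level sets are therefore compact, and the Liouville--Arnold theorem applies.

An orbit over a compact box persists under small changes of the parameters and the initial point, and depends continuously on them with all derivatives. We first make the parameters distinct. In the definite case we then move the initial point to a regular level set. Such points are dense: the map given by the integrals is open on a dense open set, and its regular values are dense by Sard's theorem.
\end{proof}

\section{Grammian solutions}

A solution of \eqref{DS} on a box has a Hermitian \emph{potential}
\[
Q=\begin{pmatrix}a&q\\ \bar q&b\end{pmatrix},\qquad 2a_\xi=V_1,\quad 2b_\eta=V_2,\quad a_\eta=b_\xi=-|q|^2 .
\]
For $H=(H_1,H_2)^T$ and $F=(f,g)^T$ define $\omega(H,F)=\omega_1d\xi+\omega_2d\eta+\omega_3d\tau$ by
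\[
\omega_1=\bar H_1f,\qquad \omega_2=\bar H_2g,\qquad
\omega_3=\I(\bar H_1f_\xi-\bar H_{1,\xi}f-\bar H_2g_\eta+\bar H_{2,\eta}g).
\]
If $H$ is an eigenfunction and $\cL F=(e_1,\dots,e_4)$, then \eqref{Lax} gives
\begin{gather}
\omega_{1,\eta}-\omega_{2,\xi}=\bar H_1e_1-\bar H_2e_2,\label{cl1}\\
\omega_{1,\tau}-\omega_{3,\xi}=-\I\bar H_1e_3,\quad
\omega_{2,\tau}-\omega_{3,\eta}=\I\bar H_2e_4\quad\text{if }e_1=e_2=0.\label{cl2}
\end{gather}
So $\omega$ is closed on pairs of eigenfunctions. For a matrix $\psi$ with two rows, $\omega(\psi,\psi)$ denotes the matrix of the forms of pairs of its columns.

Call a $2\times r$ matrix $\psi$ with rows $\psi_1,\psi_2$ \emph{exponential} if the entries of $\psi_1$ and $\psi_2$ are finite linear combinations of $e^{\I(k\xi-k^2\tau)}$ and $e^{\I(k\eta+k^2\tau)}$ respectively, with $\im k<0$. Its columns are free eigenfunctions. The matrix
\begin{equation}\label{Om}
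\Omega=\int_{-\infty}^\xi\psi_1^*\psi_1\,d\xi'+\int_{-\infty}^\eta\psi_2^*\psi_2\,d\eta'
\end{equation}
satisfies $d\Omega=\omega(\psi,\psi)$. For a constant Hermitian matrix $D$, the formula
\begin{equation}\label{Gram}
Q=\psi(D+\Omega)^{-1}\psi^*
\end{equation}
gives the known Grammian solutions \cite{MS,GN}. We realize them by Bargmann systems, using Liv\v sic's triangular model and the Zakharov--Shabat dressing factor \cite{ZS}; compare \cite{Z}.

\begin{lemma}\label{emb}
On a box where $M=D+\Omega$ is invertible, \eqref{Gram} gives a solution that comes from an orbit of a possibly degenerate Bargmann system. If $D\ge0$, the system can be chosen definite.
\end{lemma}

\begin{proof}
Let $k_1,\dots,k_d$ be the exponents in $\psi$, and put $w_j=(-\im k_j)^{1/2}$. Take the upper triangular matrix with diagonal $k_j$ and entries $-2\I w_jw_l$ above it. Its imaginary part is $-ww^T$. Hence it is unitarily equivalent to $X(\mu)$, where $\im\mu<0$ and
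\[
X(\lambda)=\begin{pmatrix}\lambda&v^*\\ v&\Delta\end{pmatrix},\qquad \Delta\text{ real diagonal}.
\]
An eigenvector of $X(\mu)$ has nonzero first component, since otherwise its eigenvalue would be real.

On $\C^n=\C^d\oplus\C^d\oplus\C^r$ consider the commuting matrices
\begin{gather*}
W_0^\xi=\I X\oplus0\oplus0,\qquad W_0^\eta=0\oplus\I X\oplus0,\\
W_0^\tau=(-\I X^2)\oplus\I X^2\oplus0,\qquad L_0=X\oplus(-X)\oplus0 .
\end{gather*}
Give the numbers $1,2$ to the first coordinates of the first two summands. The large eigenvalue of $X$ is $\lambda+|v|^2/\lambda+O(\lambda^{-2})$. Its projection $P$ satisfies
\[
X=(\lambda P)_++(0\oplus\Delta),\qquad X^2=(\lambda^2P)_++(2|v|^2\oplus\Delta^2).
\]
A diagonal unitary gauge transformation fixing coordinates $1,2$ removes the terms $\Delta$ and $\Delta^2$. After it, $dL_0=[W_0,L_0]$, and $W_0$ has the form \eqref{W} with $\gamma=-2|v|^2$ and with the projections $P_1^0,P_2^0$ of $L_0/\lambda$. The corresponding matrix $U_0$ has $(U_0)_{12}=0$ and $(U_0^2)_{jj}=|v|^2$ for $j=1,2$.

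Put $c=-2\im\mu>0$. By the property of the eigenvectors, $dZ=W_0(\mu)Z$ has an $n\times r$ solution whose first two rows are $\psi$. Its third block $Z'$ is an arbitrary constant matrix. Choose it, and signs $\Sigma'$, so that $Z'^*\Sigma'Z'=cD$, and let $\Sigma=1\oplus1\oplus\Sigma'$. We take $\Sigma=1$ if $D\ge0$. The Gram matrix of the first block has $\xi$-derivative $c\psi_1^*\psi_1$ and vanishes at $\xi=-\infty$. The second block is similar. Hence $Z^*\Sigma Z=cM$.

Let
\[
Y=ZM^{-1}Z^*\Sigma,\qquad T=1+\frac{\I Y}{\lambda-\bar\mu},\qquad W=(dT+TW_0)T^{-1}.
\]
Since $Y/c$ is a projection, $T^{-1}=1-\I Y/(\lambda-\mu)=\Sigma T(\bar\lambda)^*\Sigma$ and $T(\mu)Z=0$. Differentiating the last identity shows that $W$ has no pole at $\mu$. By symmetry it has none at $\bar\mu$. So $W=(TW_0T^{-1})_+$, which is \eqref{W} with $P_j=TP_j^0T^{-1}$. For real $\rho$ put
\[
L=\frac{(\lambda-\mu)(\lambda-\bar\mu)}{\lambda(\lambda^2-1)}\,TL_0T^{-1}+\sum_{s=-1}^1\frac{\rho}{\lambda-s}.
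\]
Then $dL=[W,L]$ and $L(\infty)=\diag(1,-1,0,\dots,0)$, and $P_1,P_2$ are the first two spectral projections of $L$. The only poles are simple ones at $s=0,\pm1$.

At one point of the box, write the residue at $s$ as a finite sum $\sum\epsilon_\alpha\phi_\alpha\phi_\alpha^*\Sigma$. If $\Sigma=1$ and $\rho$ is large, we can take all $\epsilon_\alpha=1$. Extend $\phi_\alpha$ by $d\phi_\alpha=W(s)\phi_\alpha$. The sum and the residue obey the same linear equation, so they agree on the box. Thus $L$ has the form \eqref{L}, and $\phi$ is an orbit by Lemma \ref{flow}.

Finally expand $W^\xi T=T_\xi+TW_0^\xi$ at infinity. Order $\lambda^0$ gives $[E_1,U-U_0]=[E_1,Y]$. The $(1,1)$ entry of order $\lambda^{-1}$ gives
\[
Y_{11,\xi}=\sum_{k\ne1}\big(U_{1k}Y_{k1}+Y_{1k}(U_0)_{k1}\big)=(U^2)_{11}-|v|^2 .
\]
So $q=Y_{12}$ and $V_1=2Y_{11,\xi}$, and likewise $V_2=2Y_{22,\eta}$. The upper left $2\times2$ block of $Y$ is \eqref{Gram}.
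\end{proof}

\section{Completeness}

Let $Q$ be a smooth potential of a solution near a compact box $K=I_1\times I_2\times I_3$ containing the origin. We join $Q$ to zero by scaling, a device also used by Anders\'en and Lempert \cite{AL} to approximate holomorphic maps. We shall write the velocity of this path as a convergent sum of squared eigenfunctions, and then integrate it to a Grammian formula.

For a real linear function $\ell$ put
\[
\|F\|_{m,\ell}=\max_{j\le m}\ \sup_K\ e^{-\ell}|\nabla^jF| .
\]
Below $m\ge3$, and the constants $C$ may depend on $Q,K,m$ but not on $\ell$. Note that $\|FF'\|_{m,\ell+\ell'}\le C\|F\|_{m,\ell}\|F'\|_{m,\ell'}$.

\begin{lemma}\label{corr}
For each $m$ there is $m'$ with the following property. For every $\ell=\alpha\xi+\beta\tau$ there is a linear map $\mathcal R_\ell$ from $C^\infty(K,\C^2)$ to the $C^m$ eigenfunctions on $K$ such that
\[
\|\mathcal R_\ell F-F\|_{m,\ell}\le C(1+|\alpha|+|\beta|)^{m'}\|\cL F\|_{m',\ell}.
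\]
The same holds for $\ell=\alpha\eta+\beta\tau$.
\end{lemma}

\begin{proof}
By the mirror symmetry we treat the first case. Let $\xi_0$ be an end of $I_1$ where $\alpha\xi$ is least. Adding a constant to $\ell$ does not affect the claim, so take $\ell=\alpha(\xi-\xi_0)+\beta\tau$. A bounded change of $\beta$ changes the norms by bounded factors. We may therefore assume that $|\beta|$ exceeds a large fixed constant.

The Goursat problem prescribes $e_1,e_2$ and the data $f^0=f|_{\eta=0}$, $g^0=g|_{\xi=\xi_0}$. It is a Volterra system, and $\ell$ does not decrease along the paths of integration. Iteration and differentiation bound $\|F\|_{j,\ell}$ by the same norms of $e_1,e_2$ and of the data on their faces, uniformly in $\ell$. Subtracting a solution with zero data, we may assume that $F$ has $e_1=e_2=0$.

Whenever $e_1=e_2=0$, identity \eqref{syz} and its mirror image give $e_{3,\eta}=qe_4$ and $e_{4,\xi}=\bar qe_3$. It is therefore enough to cancel $e_3$ on $\eta=0$ and $e_4$ on $\xi=\xi_0$. We do so by adding a solution $(f,g)$ of $e_1=e_2=0$ with unknown data $f^0,g^0$. On $\eta=0$ it satisfies
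\[
g=g^0(0,\tau)-\int_{\xi_0}^\xi\bar qf^0,\qquad
g_\eta=g^0_\eta(0,\tau)-\int_{\xi_0}^\xi(\bar q_\eta f^0-|q|^2g).
\]
There are similar formulas for $f,f_\xi$ on $\xi=\xi_0$. So we must solve
\begin{equation}\label{cross}
\begin{aligned}
(\I\partial_\tau+\partial_\xi^2)f^0+\mathcal A_{11}f^0+\mathcal A_{12}g^0&=-e_3|_{\eta=0},\\
(-\I\partial_\tau+\partial_\eta^2)g^0+\mathcal A_{21}f^0+\mathcal A_{22}g^0&=-e_4|_{\xi=\xi_0}.
\end{aligned}
\end{equation}
Here $\mathcal A_{11},\mathcal A_{22}$ consist of multiplications and spatial Volterra operators with smooth coefficients. The term $\mathcal A_{12}g^0$ is a combination of $g^0,g^0_\eta$ at $\eta=0$ with smooth coefficients. Likewise $\mathcal A_{21}f^0$ is a combination of $f^0,f^0_\xi$ at $\xi_0$.

Fix a large integer $s$ depending on $m$, and use the weighted spaces
\[
\mathcal X_1=e^{\ell}L^2(I_1;H^s(I_3)),\qquad \mathcal X_2=e^{\beta\tau}H^2(I_2;H^s(I_3)).
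\]
In these spaces $\mathcal A_{11},\mathcal A_{12},\mathcal A_{22}$ are bounded uniformly in $\ell$. After conjugation by $e^{\beta\tau}$, the symbol of $-\I\partial_\tau+\partial_\eta^2$ has imaginary part $-\beta$. Extension to $\R^2$ and division by the symbol give a right inverse $\mathcal G_2$ on $\mathcal X_2$, of norm at most $C/|\beta|$.

For $\I\partial_\tau+\partial_\xi^2$, conjugate by $e^{\beta\tau}$, extend in $\tau$ and take the Fourier transform in $\tau$. We obtain $\partial_\xi^2-\kappa^2$ with $\im\kappa^2=-\beta$. The equation $w''-\kappa^2w=h$ is solved by
\[
w=\frac{w_+-w_-}{2\kappa},\qquad w'=\frac{w_++w_-}2,\qquad
w_\pm=\int^\xi e^{\pm\kappa(\xi-\xi')}h(\xi')\,d\xi' .
\]
Start each integral at the end of $I_1$ that makes $|e^{(\pm\kappa-\alpha)(\xi-\xi')}|\le1$. This defines a right inverse $\mathcal G_1$ on $\mathcal X_1$ with
\[
\|\mathcal G_1\|\le C|\beta|^{-1/2},\qquad \|\partial_\xi\mathcal G_1\|\le C,\qquad \|\mathcal A_{21}\mathcal G_1\|\le C.
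\]

Put $f^0=\mathcal G_1h_1$ and $g^0=\mathcal G_2h_2$. In the norm $\|h_1\|+|\beta|^{-1/2}\|h_2\|$, the left side of \eqref{cross} is the identity plus an operator of norm at most $C|\beta|^{-1/2}$. A Neumann series solves it.

Finally, \eqref{cross} expresses two spatial derivatives through one $\tau$-derivative and lower terms. Repeated differentiation and Sobolev's inequality give the weighted $C^m$ bounds for $f^0,g^0$, with a loss of a fixed power of $1+|\alpha|+|\beta|$. The Goursat estimate extends them to $K$. All steps are linear.
\end{proof}

The next lemma is a residue formula for the scaling symmetry, of the type introduced by Orlov and Schulman \cite{OS}. Write $\Psi^\dagger(z)=\Psi(-\bar z)^*$ and
\[
\dot Q=Q+\xi Q_\xi+\eta Q_\eta+2\tau Q_\tau .
\]

\begin{lemma}\label{formal}
There is a formal series $\chi=1-Qz^{-1}+\cdots$ with smooth coefficients such that the columns of
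\[
\Psi=\chi\,\diag\big(e^{z\xi+\I z^2\tau},\,e^{z\eta-\I z^2\tau}\big)
\]
are formal eigenfunctions, and the coefficient of $z^{-1}$ in $z\Psi_z\Psi^\dagger$ is $\dot Q$.
\end{lemma}

\begin{proof}
Let $f=1+\sum f_jz^{-j}$ and $g=\sum g_jz^{-j}$ form the first column of $\chi$. Remove the exponential factor from $e_1,\dots,e_4$. Setting $g=-(z+\partial_\xi)^{-1}(\bar qf)$ makes $e_2=0$.

Suppose that $e_1=O(z^{-j-1})$ and $e_3=O(z^{-j})$, as holds for $f=1$ and $j=0$. The mirror image of \eqref{syz} gives $e_4=O(z^{-j-1})$. Then \eqref{syz} gives $e_{3,\eta}=2ze_{1,\xi}+O(z^{-j-1})$. Adding $f_{j+1}z^{-j-1}$ to $f$ changes the leading coefficients of $e_1,e_3$ by $f_{j+1,\eta}$ and $2f_{j+1,\xi}$. By the relation just found, both can be cancelled. This determines $f_{j+1}$ up to a function of $\tau$, and we can take $f_1=-a$.

With $w=q\bar q_\eta-q_\eta\bar q$, the first coefficients satisfy
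\begin{gather*}
g_1=-\bar q,\qquad g_2=\bar q_\xi+a\bar q,\qquad g_3=-g_{2,\xi}-\bar qf_2,\\
f_{2,\eta}=-qg_2,\qquad 2f_{2,\xi}=\I a_\tau+a_{\xi\xi}+2aa_\xi+w .
\end{gather*}
So we can normalize $f_2+\bar f_2=a_\xi+a^2$. Let $R=(f,g)^T(f^\dagger,g^\dagger)=\sum R_jz^{-j}$. Then $R_j^*=(-1)^jR_j$, and multiplication gives
\[
R_2=Q_\xi,\qquad (R_3)_{12}=q_{\xi\xi}+V_1q,\qquad (R_3)_{22}=q\bar q_\xi-\bar qq_\xi .
\]
Apply $\omega$ to the first columns of $\Psi(-\bar z)$ and $\Psi(z)$. The coefficient of $z^{-2}$ is the closed form
\[
a_\xi\,d\xi+a_\eta\,d\eta+\I\big(2(R_3)_{11}+\I a_\tau+2w\big)d\tau .
\]
Its last coefficient differs from $a_\tau$ by a real function of $\tau$. We remove that function by the choice of $\im f_3$. Then $(R_3)_{11}=-\I a_\tau-w$.

The mirror construction gives the second column and a series $R'$ with $R_2'=Q_\eta$, $(R_3')_{11}=-w$ and $(R_3')_{12}=-q_{\eta\eta}-V_2q$. By \eqref{DS} and symmetry, $\I(R_3-R_3')=Q_\tau$. The claim now follows from
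\[
z\Psi_z\Psi^\dagger=z\chi_z\chi^\dagger+z(\xi+2\I z\tau)R+z(\eta-2\I z\tau)R' .\qedhere
\]
\end{proof}

The series $\chi$ need not converge. Lemma \ref{corr} still turns its residue into a convergent sum.

\begin{lemma}\label{sum}
For each $m$ there are $C^m$ eigenfunctions $G_\nu$ on $K$, real linear functions $\ell_\nu=-\ell_{-\nu}$ and numbers $\varepsilon_\nu=\varepsilon_{-\nu}$, indexed by $\nu\in\mathbb Z\setminus\{0\}$, such that
\[
\dot Q=\sum_\nu G_{-\nu}G_\nu^*,\qquad \|G_\nu\|_{m,\ell_\nu}\le\varepsilon_\nu,\qquad \sum_\nu\varepsilon_\nu^2<\infty .
\]
\end{lemma}

\begin{proof}
Truncate $\chi$ after $z^{-d}$. Multiply by a smooth function of $z$ equal to $0$ for $|z|\le1$ and to $1$ for $|z|\ge2$. This turns the formal $\Psi$ into a function $\Psi^0(z)$. For each column let $\ell_z$ be the real part of its exponent, so that $\ell_{-\bar z}=-\ell_z$. Columns are measured with the weight $\ell_z$.

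Cover $\C$, with bounded overlap, by discs with centres $z_j$ and radii comparable to $(1+|z_j|)^{-1}$. On the $j$th disc, $\ell_z-\ell_{z_j}$ is bounded on $K$ uniformly in $j$. Take a subordinate partition of unity $\zeta_j$ whose derivatives grow polynomially, and define column by column
\[
\Psi(z)=\sum_j\zeta_j(z)\,\mathcal R_{\ell_{z_j}}\Psi^0(z).
\]
This is a smooth function of $z$. Its columns and their $z,\bar z$-derivatives are exact eigenfunctions. By Lemmas \ref{corr} and \ref{formal}, in the norm $\|\cdot\|_{m,\ell_z}$ we have
\[
\Psi^0=O(|z|^{d_0}),\qquad \Psi-\Psi^0=O(|z|^{d_0-d})\qquad(z\to\infty).
\]
The same bounds hold for the $z,\bar z$-derivatives of order at most two, and $d_0$ does not depend on $d$. Take $d\ge2d_0+4$.

The integral of $z\Psi_z\Psi^\dagger\,dz/(2\pi\I)$ over a large circle tends to $\dot Q$. Green's formula gives
\[
\dot Q=\frac1\pi\int_\C z\big(\Psi_{z\bar z}(z)\Psi(-\bar z)^*-\Psi_z(z)\Psi_{\bar z}(-\bar z)^*\big)\,dA(z).
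\]
Since $\Psi^0$ is holomorphic for $|z|>2$, the integrand is a sum of four products $GH^*$ of eigenfunctions with $\|G\|_{m,\ell_z}\|H\|_{m,-\ell_z}\le C(1+|z|)^{-3}$.

Split each of the four integrals by means of the $\zeta_j$. Each piece converges in the projective tensor product of the Banach space of eigenfunctions with norm $\|\cdot\|_{m,\ell_{z_j}}$ and the conjugate of the one with norm $\|\cdot\|_{m,-\ell_{z_j}}$. An element of this product is a series of simple tensors whose norms add up to at most twice its norm. Hence
\[
\dot Q=2\sum_{\nu\ge1}G_\nu G_{-\nu}^*,\qquad \sum_{\nu\ge1}\|G_\nu\|_{m,\ell_\nu}\|G_{-\nu}\|_{m,-\ell_\nu}<\infty
\]
for suitable $G_{\pm\nu}$ and $\ell_\nu$. Rescale each pair so that its two norms agree. Since $\dot Q$ is Hermitian, we may average the series with its adjoint.
\end{proof}

We now integrate this expansion. Formally, its terms generate squared eigenfunction flows \cite{Oe}, and the result is a triangular factorization as in \cite{ZS}. The estimates are uniform because each primitive starts where its own weight is smallest.

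\begin{lemma}\label{lin}
The potential $Q$ is a limit in $C^m(K)$ of matrices $\psi M^{-1}\psi^*$ of the following kind: $\psi$ has finitely many columns, which are free $C^m$ eigenfunctions, $M$ is Hermitian and invertible on $K$, and $dM=\omega(\psi,\psi)$.
\end{lemma}

\begin{proof}
For $0\le s\le1$ let $p_s=(s\xi,s\eta,s^2\tau)$, and put
\[
Q^s(p)=sQ(p_s),\qquad G_\nu^s(p)=G_\nu(p_s),\qquad \ell_\nu^s(p)=\ell_\nu(p_s).
\]
Then $Q^s$ is the potential of a solution, with Lax operator $\cL^s$ and eigenfunctions $G_\nu^s$. Moreover
\[
Q^0=0,\qquad \partial_sQ^s=\sum_\nu G^s_{-\nu}G_\nu^{s*},\qquad \|G_\nu^s\|_{m,\ell_\nu^s}\le\varepsilon_\nu .
\]

\emph{Step 1: transport of eigenfunctions.} Fix a weight $\ell$. For any $F\in C^m(K,\C^2)$ let $\Omega_\nu^s[F](p)$ be the integral of $\omega(G_\nu^s,F)$ along the following path. It starts at the corner of $K$ where $\ell+\ell_\nu^s$ is least, taking lower ends in case of ties. It runs to $p$ first in the $\tau$, then in the $\eta$, then in the $\xi$ direction. The weight does not decrease along this path. Only the first leg contains derivatives of $F$, and its integral depends on $\tau$ alone. So no derivative is lost:
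\begin{equation}\label{prim}
\|\Omega_\nu^s[F]\|_{m,\ell+\ell_\nu^s}\le C\varepsilon_\nu\|F\|_{m,\ell}.
\end{equation}
Consider the linear equation
\begin{equation}\label{ode}
\partial_sF=-\sum_\nu G_{-\nu}^s\,\Omega_\nu^s[F].
\end{equation}
Its generator is a uniformly convergent sum of operators that are piecewise continuous in $s$. By \eqref{prim} it is bounded in $\|\cdot\|_{m,\ell}$, uniformly in $s$ and $\ell$. Thus \eqref{ode}, in integral form, is uniquely solvable on $[0,1]$ from any initial value of $s$, with a uniform bound.

We claim that \eqref{ode} preserves the condition $\cL^sF=0$. Write $\cL^s=\cL^0+\mathcal B(Q^s)$. Here $\mathcal B(Q)$ is defined, complex linearly in $Q$, by reading $q,\bar q,V_1,V_2$ in \eqref{Lax} as $Q_{12},Q_{21},2Q_{11,\xi},2Q_{22,\eta}$. Then $e=\cL^sF$ satisfies
\begin{equation}\label{err}
\partial_se=-\sum_\nu\Big(\cL^s\big(G_{-\nu}^s\Omega_\nu^s[F]\big)-\mathcal B(G_{-\nu}^sG_\nu^{s*})F\Big).
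\end{equation}
Abbreviate one term as $\cL(G\Omega)-\mathcal B(GH^*)F$. By the choice of path, $d\Omega-\omega(H,F)=\delta_2d\eta+\delta_3d\tau$. The first two components of the term are $G_1\delta_2$ and $0$, where $G=(G_1,G_2)^T$. By \eqref{cl1},
\[
\delta_2=\int(\bar H_1e_1-\bar H_2e_2)\,d\xi
\]
along the last leg. So $(e_1,e_2)$ obeys a homogeneous linear equation whose generator is bounded in $\|\cdot\|_{0,\ell}$, and it stays zero.

Once $\delta_2=0$, the third component of $\cL(G\Omega)$ is
\begin{multline*}
\I G_1\Omega_\tau+2G_{1,\xi}\Omega_\xi+G_1\Omega_{\xi\xi}+qG_2\Omega_\eta\\
=2(G_1\bar H_1)_\xi f+G_1\bar H_2g_\eta-(G_1\bar H_2)_\eta g+\I G_1\delta_3 .
\end{multline*}
By this and its mirror image, the last two components of the term in \eqref{err} are $\I G_1\delta_3$ and $-\I G_2\delta_3$. By \eqref{cl2},
\[
\delta_3=\I\int\bar H_2e_4\,d\eta-\I\int\bar H_1e_3\,d\xi
\]
along the last two legs. So $(e_3,e_4)$ stays zero for the same reason. This proves the claim.

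\emph{Step 2: factorization.} Give $\mathcal I=[0,1]\times(\mathbb Z\setminus\{0\})$ the product of Lebesgue and counting measure. For $\alpha=(s,\nu)\in\mathcal I$ write $s_\alpha=s$, $\bar\alpha=(s,-\nu)$, $G_\alpha=G_\nu^s$, $\ell_\alpha=\ell_\nu^s$ and $\varepsilon_\alpha=\varepsilon_\nu$. Let $F_\beta(s)$ solve \eqref{ode} with weight $\ell_\beta$ and $F_\beta(s_\beta)=G_\beta$. Put
\[
\psi_\beta=F_\beta(0),\qquad
\Theta_{\alpha\beta}=\begin{cases}\Omega_\nu^s[F_\beta(s)],& \alpha=(s,\nu),\ s<s_\beta,\\ 0,&\text{otherwise}.\end{cases}
\]
These depend measurably on the indices, as the iteration series for \eqref{ode} shows. Each $\psi_\beta$ is a free eigenfunction, and
\begin{equation}\label{bd}
\|\psi_\beta\|_{m,\ell_\beta}\le C\varepsilon_\beta,\qquad
\|\Theta_{\alpha\beta}\|_{m,\ell_\alpha+\ell_\beta}\le C\varepsilon_\alpha\varepsilon_\beta .
\end{equation}
We use matrix notation for integration over $\mathcal I$, and let $J$ be the involution induced by $\alpha\mapsto\bar\alpha$. Integrating \eqref{ode} gives $\psi=G(1+J\Theta)$. Define
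\begin{equation}\label{M}
M=(1+J\Theta)^*J(1+J\Theta)=J+\Theta+\Theta^*+\Theta^*J\Theta .
\end{equation}
The integrals converge because $\ell_{\bar\alpha}=-\ell_\alpha$. The kernel of $M-J$ obeys the same bound as $\Theta$.

If $d\Omega=\omega(G,F)$ and $d\Omega'=\omega(H,F')$ for column vectors $G,H,F,F'$, the definition of $\omega$ gives
\[
\omega(F,G\Omega')+\omega(H\Omega,F')=d(\bar\Omega\,\Omega').
\]
For $s<s_\alpha<s_\beta$ it follows that
\[
\partial_s\,\omega(F_\alpha(s),F_\beta(s))=-d\sum_\nu\overline{\Theta_{(s,-\nu)\alpha}}\;\Theta_{(s,\nu)\beta}.
\]
Integrate from $0$ to $s_\alpha$ and use $\omega(G_\alpha,F_\beta(s_\alpha))=d\Theta_{\alpha\beta}$. The result is $dM_{\alpha\beta}=\omega(\psi_\alpha,\psi_\beta)$. By Hermitian symmetry this holds for almost all $\alpha,\beta$.

Let a hat denote multiplication of the column with index $\beta$ by $e^{-\ell_\beta(p)}$, and of a kernel by $e^{-\ell_\alpha(p)-\ell_\beta(p)}$. It leaves $J$ unchanged. It also preserves \eqref{M} and the relation $\psi=G(1+J\Theta)$. By \eqref{bd}, $\hat\Theta$ is Hilbert--Schmidt on $L^2(\mathcal I)$. Since it is triangular in $s$,
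\[
|((J\hat\Theta)^j)_{\alpha\beta}|\le C^j\varepsilon_\alpha\varepsilon_\beta/(j-1)!\,.
\]
So $1+J\hat\Theta$ and $\hat M$ have uniformly bounded inverses on $K$, however large $Q$ is. We obtain the exact formula
\[
\hat\psi\hat M^{-1}\hat\psi^*=\hat GJ\hat G^*=\int_0^1\partial_sQ^s\,ds=Q .
\]

\emph{Step 3: truncation.} Restrict the indices of $\psi$ and $M$ to $|\nu|\le\rho$, and call the results $\psi_\rho,M_\rho$. By \eqref{bd}, the discarded parts of $\hat\psi$ and $\hat M-J$ tend to zero in Hilbert--Schmidt norm, uniformly on $K$. The same holds for derivatives of order at most $m$, with the hat applied after differentiation.

For fixed $\rho$ the weights are bounded. Hence $M_\rho$ is invertible for large $\rho$, and the weights cancel in $Q_\rho=\psi_\rho M_\rho^{-1}\psi_\rho^*$. By Leibniz's rule, a derivative of $Q_\rho$ is a sum of products of $M_\rho^{-1}$ and derivatives of $\psi_\rho,M_\rho,\psi_\rho^*$. The weights cancel in each product, and each weighted factor converges uniformly. Thus $Q_\rho\to Q$ in $C^m(K)$.

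For fixed $\rho$, both $\psi_\rho$ and $M_\rho-J$ are $C^m$ functions with Hilbert--Schmidt values. Compress them by finite rank orthogonal projections that commute with $J$ and increase to the identity. The compressions converge in $C^m(K)$ and preserve $dM=\omega(\psi,\psi)$. They give the required approximants.
\end{proof}

Lemmas \ref{emb} and \ref{lin} lead to the main result.

\begin{theorem}\label{T2}
Let $(u,v_1,v_2)$ be a smooth solution of the DSI equation on an open box, for example on $\R^3$ or $\R^2\times(t_0,t_1)$. For every compact subset $K$, every $m$ and every $\varepsilon>0$ there is a Bargmann solution $(\tilde u,\tilde v_1,\tilde v_2)$, real analytic near $K$, with
\[
\|u-\tilde u\|_{C^m(K)}+\|v_1-\tilde v_1\|_{C^m(K)}+\|v_2-\tilde v_2\|_{C^m(K)}<\varepsilon .
\]
Thus a smooth triple on an open box solves DSI if and only if it can be approximated in this way by orbits of Liouville integrable Bargmann systems.
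\end{theorem}

\begin{proof}
We may assume that $K$ is a box containing the origin, and that $m\ge2$. Apply Lemma \ref{lin} with $m+1$ on a slightly larger box, obtaining $\psi$ and $M$.

The matrix $\psi$ is a $C^{m+1}(K)$ limit of exponential matrices, by Malgrange's argument. Indeed, suppose that a distribution supported in $I_1\times I_3$ annihilates $e^{\I(k\xi-k^2\tau)}$ for $\im k<0$. By analyticity it does so for all $k$. Its Fourier--Laplace transform divided by the symbol of $-\I\partial_\tau+\partial_\xi^2$ is then entire. By \cite[Theorem 7.3.2]{Ho}, it is the image under this operator of a distribution supported in the same rectangle. So it annihilates every smooth solution of $\I f_\tau+f_{\xi\xi}=0$ near the rectangle. The Hahn--Banach theorem and mollification give the assertion for $\psi_1$, and $\psi_2$ is similar.

Replace $\psi$ by a close exponential matrix, with $\Omega$ as in \eqref{Om}. Choose $D$ so that $D+\Omega=M$ at the origin. The differentials of $D+\Omega$ and $M$ are close in $C^m(K)$. So the two matrices are close in $C^{m+1}(K)$, and $D+\Omega$ is invertible on $K$. Hence \eqref{Gram} is close to $Q$ in $C^{m+1}(K)$. Lemma \ref{emb} and Theorem \ref{T1} now give the approximation. The converse follows from Lemma \ref{sol}.
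\end{proof}

\begin{remark}
Theorem \ref{T2} fails if $n$ is bounded, whatever $N$ and the other parameters are. By $dP_j=[W,P_j]$, the $m$-jet of \eqref{con} at a point is a fixed polynomial function of $\gamma$ and of $P_1^{(r)},P_2^{(r)}$ with $r\le2m+1$. These jets and their limits therefore lie in a semialgebraic set of dimension $O(n^2m)$. But $q=V_2=0$ with arbitrary $V_1(\xi,\tau)$ solves \eqref{DS}, and these jets fill a space of dimension $(m+1)(m+2)/2$.
\end{remark}

\section{Universality}

We now use only definite systems. For a compact box $K$ and $0<\theta<1$ let
\[
|w|_\theta=\sup_{\tau\in I_3}\|w(\cdot,\cdot,\tau)\|_{C^\theta(I_1\times I_2)} .
\]
Small fast waves can make the constant $D$ in \eqref{Gram} behave like an arbitrary positive function of time. The mechanism resembles the use of oscillations in convex integration \cite{DLS}, although every approximant here is an explicit smooth solution.

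\begin{lemma}\label{fast}
Let $\psi$ be exponential, let $D(\tau)$ be continuous and positive definite on $I_3$, and let $\theta<1/2$. Then $\psi(D(\tau)+\Omega)^{-1}\psi^*$ is a limit in $|\cdot|_\theta$ of matrices $\tilde\psi\tilde\Omega^{-1}\tilde\psi^*$, where $\tilde\psi$ is exponential and its matrix $\tilde\Omega$ from \eqref{Om} is invertible on $K$.
\end{lemma}

\begin{proof}
The kernels $\Lambda/(\pi\cosh\Lambda\tau)$ form an approximate identity as $\Lambda\to\infty$. Extend $D$ to a nonnegative continuous function with compact support, convolve, and take Riemann sums. This reduces the problem to the case
\[
D(\tau)=\sum_{j=1}^d\frac{b_j^*b_j}{2\cosh\Lambda(\tau-\tau_j)}>0,
\]
with constant rows $b_j$. For large $\kappa$ put
\[
k_j^\pm=\mp j\kappa-\frac{\I\Lambda}{4j\kappa},\qquad
w_j^\pm=\Big(\frac{\Lambda}{2j\kappa}\Big)^{1/2}e^{\mp\Lambda\tau_j/2}\,e^{\I(k_j^\pm\xi-(k_j^\pm)^2\tau)} .
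\]
Then $|w_j^\pm|_\theta=O(\kappa^{\theta-1/2})$, whereas
\[
\int_{-\infty}^\xi|w_j^\pm|^2\,d\xi'=e^{\pm\Lambda(\tau-\tau_j)+\Lambda\xi/(2j\kappa)} .
\]
The mixed integrals of two different $w_j^\pm$, or of one of them and $\psi_1$, are $O(\kappa^{-3/2})$ on $K$. Their $\xi$-derivatives are $O(\kappa^{-1/2})$.

Define $\tilde\psi$ by its action on $(h,z)\in\C^r\oplus\C^d$:
\[
\tilde\psi_1(h,z)=\psi_1h+\sum_j\big(w_j^+(b_jh-z_j)+w_j^-z_j\big),\qquad \tilde\psi_2(h,z)=\psi_2h .
\]
As $\kappa\to\infty$, $\tilde\psi\to(\psi,0)$ in $|\cdot|_\theta$. The matrix $\tilde\Omega$ converges uniformly, with its first spatial derivatives, to the matrix of the form
\[
h^*\Omega h+\sum_j\big(e^{\Lambda(\tau-\tau_j)}|b_jh-z_j|^2+e^{-\Lambda(\tau-\tau_j)}|z_j|^2\big).
\]
The minimum of this form over $z$ is $h^*(D(\tau)+\Omega)h$. So the form is positive definite, and the upper left block of its inverse is $(D(\tau)+\Omega)^{-1}$.
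\end{proof}

The first part of the next proof recalls the inverse scattering formula for the hyperbolic Dirac system \cite{Ni,FS}.

\begin{lemma}\label{inv}
Let $q$ be any smooth complex function near $K$. Then $q$ is a uniform limit on $K$, with its first spatial derivatives, of $(1,2)$ entries of matrices $\psi(D(\tau)+\Omega)^{-1}\psi^*$ as in Lemma \ref{fast}.
\end{lemma}

\begin{proof}
After a translation and a cutoff, $K\subset(0,l)^2\times I_3$ and $q$ vanishes near the boundary of $[0,l]^2$. For fixed $\tau$ consider $f_\eta=-qg$, $g_\xi=-\bar qf$ on this square.

For the solution with $g(0,\cdot)=h_2$ and $f(\cdot,l)=0$, write $f(\cdot,0)=Sh_2$. By superposition, the kernel $S(\xi,\eta')$ is the value $f(\xi,0)$ of the solution with $f(\cdot,\eta')=q(\cdot,\eta')$ and $g(0,\cdot)=0$. It is smooth, also in $\tau$, and it vanishes near $\xi=0$ and near $\eta'=0$.

By \eqref{cl1}, the spatial part of $\omega$ is closed. Integrating it round the square gives $\|Sh_2\|^2+\|g(l,\cdot)\|^2=\|h_2\|^2$ in $L^2(0,l)$. Also $g(l,\cdot)=0$ forces the solution to vanish. Since $S$ is compact, $\|S\|<1$. The same integration for two solutions shows that the solution with $f(\cdot,0)=h_1$ and $g(l,\cdot)=0$ has $g(0,\cdot)=S^*h_1$.

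Let $\mathcal S=\left(\begin{smallmatrix}0&S\\S^*&0\end{smallmatrix}\right)$, and let $\mathcal S_p$ be its compression to $L^2(0,\xi)\oplus L^2(0,\eta)$. By Volterra iteration, every solution satisfies
\[
f(\xi,\eta)=f(\xi,0)+\int_0^\xi k_1(\xi')f(\xi',0)\,d\xi'+\int_0^\eta k_2(\eta')g(0,\eta')\,d\eta' ,
\]
where $k_1,k_2$ are continuous, depend on $p$, and $k_2(\eta)=-q(p)$. Take smooth $h_1,h_2$ supported in $(0,\xi)$ and $(0,\eta)$ respectively. The sum of the two solutions above has data $(1+\mathcal S)(h_1,h_2)^T$ on the axes. By uniqueness for the Goursat problem it vanishes at $(\xi,\eta)$. Hence $(k_1,k_2)(1+\mathcal S_p)=-(0,S(\xi,\cdot))$, and so
\begin{equation}\label{GLM}
q(p)=\big[\mathcal S_p(1+\mathcal S_p)^{-1}\big]_{12}(\xi,\eta).
\end{equation}
The right side is a value of an integral kernel. Together with its first spatial derivatives, it depends continuously on $S\in C^1$ as long as $\|S\|<1$.

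Approximate $S$ in $C^1$ by $\varphi(\xi)B(\tau)\varphi(\eta)^*$. Here $B$ is a continuous matrix function, and $\varphi$ is a finite row of smooth functions, orthonormal on $(0,l)$ and zero near $0$. Extend $\varphi$ by zero to the left. Put
\[
\psi^0=\begin{pmatrix}\varphi(\xi)&0\\0&\varphi(\eta)\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}0&B\\B^*&0\end{pmatrix},
\]
and choose $c<1$ with $\|\Gamma(\tau)\|<c$ on $I_3$. The matrix $\Omega^0$ formed from $\psi^0$ by \eqref{Om} is block diagonal, and $0\le\Omega^0\le1$. The right side of \eqref{GLM} becomes the $(1,2)$ entry of $\psi^0\Gamma(1+\Omega^0\Gamma)^{-1}\psi^{0*}$.

Next we make $\Gamma$ positive. Let $\Gamma^1=\Gamma+c>0$ and $\psi^1=\psi^0(1-c\Omega^0)^{-1}$. The rows of $\psi^1$ still depend only on $\xi$ and only on $\eta$, and its matrix \eqref{Om} is $\Omega^1=\Omega^0(1-c\Omega^0)^{-1}$. We have
\[
1+\Omega^1\Gamma^1=(1-c\Omega^0)^{-1}(1+\Omega^0\Gamma),\qquad \Gamma^1=(1-c\Omega^0)\Gamma+c(1+\Omega^0\Gamma).
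\]
Therefore
\[
\psi^1\Gamma^1(1+\Omega^1\Gamma^1)^{-1}\psi^{1*}
=\psi^0\Gamma(1+\Omega^0\Gamma)^{-1}\psi^{0*}+c\,\psi^0(1-c\Omega^0)^{-1}\psi^{0*}.
\]
The last term is diagonal, so the $(1,2)$ entry is unchanged.

By Weierstrass' theorem in the variables $e^\xi$ and $e^\eta$, the rows of $\psi^1$ are limits in $C^1[0,l]$ and in $L^2(-\infty,l)$ of combinations of $e^{j\xi}$ and of $e^{j\eta}$, $j\ge1$. Up to factors depending only on $\tau$, these are the free exponentials with $k=-\I j$. Absorbing the coefficients and these factors, we obtain approximants $\psi\Gamma'(1+\Omega\Gamma')^{-1}\psi^*$ with $\psi$ exponential and $\Gamma'(\tau)\ge0$ continuous. Take $D=(\Gamma'+\delta)^{-1}$ with small $\delta>0$.
\end{proof}

These two lemmas give the final result.

\begin{theorem}\label{T3}
Let $K$ be a compact box and $0<\theta<1/2$. For every smooth complex function $u$ near $K$ and every $\varepsilon>0$ there is a torus solution $(\tilde u,\tilde v_1,\tilde v_2)$ with $|u-\tilde u|_\theta<\varepsilon$.

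In particular, every continuous complex function on $\R^3$ is a locally uniform limit of amplitudes of real analytic, bounded, quasi-periodic solutions of the DSI equation.

For $\theta>1/2$ the first assertion is false, even if all smooth solutions are admitted as approximants.
\end{theorem}

\begin{proof}
Lemmas \ref{inv} and \ref{fast} approximate $u/2$ by the $(1,2)$ entry of \eqref{Gram} with $D=0$. By Lemma \ref{emb} and Theorem \ref{T1}, that solution is a $C^\infty$ limit on $K$ of torus solutions. The second assertion follows by smoothing and by exhausting $\R^3$ with boxes.

Every smooth solution of \eqref{DS0} satisfies
\[
(|u|^2)_t+2\,\partial_x\im(\bar uu_x)+2\,\partial_y\im(\bar uu_y)=0 .
\]
For $\theta>1/2$, convergence in $|\cdot|_\theta$ implies spatial convergence in $H^{1/2}_{\rm loc}$, uniformly in time. The products $\bar uu_x$ and $\bar uu_y$ then converge as distributions inside $K$. So the identity passes to the limit, and the function $u=t$ cannot be approximated.
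\end{proof}

\begin{remark}
Theorem \ref{T3} makes no claim about convergence of the mean flows. Theorem \ref{T2} includes them, but uses signs and gives no regularity away from $K$. We have not decided whether definite systems suffice in Theorem \ref{T2}, nor what happens at $\theta=1/2$ in Theorem \ref{T3}.
\end{remark}

\end{document}
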